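\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\F}{\mathbb{F}}

\title{Prime power coverings of groups by counting classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a normal subgroup of a finite group $A$, and let $U$ be a subgroup of $G$ containing an $A$-conjugate of each element of $G$ of prime power order. Giudici, Morgan and Praeger proved that $|G:U|$ is bounded in terms of $|A:G|$ when $G$ is innately transitive on the cosets of $U$, and in particular when $U$ is maximal. We give a short proof, based on counting the conjugacy classes of $p$-elements in one minimal normal subgroup of $A$. It needs no division into types of permutation group and gives a better bound. The required estimate for the order of a simple group is derived directly from the Classification of the Finite Simple Groups.

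\medskip
\noindent{\bf Keywords:} covering subgroups, elements of prime power order, innately transitive groups\\
\noindent{\bf 2020 Mathematics Subject Classification:} 20B05, 20B15, 20E45
\end{abstract}

\section{Introduction}\label{s:intro}

By a theorem of Jordan \cite{Jordan}, a proper subgroup of a finite group always misses some conjugacy class. Fein, Kantor and Schacher \cite{FKS} showed that the class can be chosen to consist of elements of prime power order, and deduced that relative Brauer groups of nontrivial finite extensions of global fields are infinite.

Both statements fail once outer automorphisms are allowed to fuse classes, as one sees from $C_2<C_2^2\trianglelefteq\Alt(4)$. For $U\leqslant G\trianglelefteq A$, call $U$ an \emph{$A$-covering subgroup} of $G$ if it contains an $A$-conjugate of every element of $G$. Motivated by Kronecker classes of number fields, Neumann and Praeger conjectured that $|G:U|$ is then bounded in terms of $|A:G|$, see \cite[Problem 11.71]{Kourovka}. This was proved by Praeger \cite[Theorem 4.4]{kron} when $U$ is maximal, and by Fusari, Harper and Spiga \cite{FHS} when $G$ has bounded $A$-chief length. Fusari, Previtali and Spiga \cite{FPS} treated the case where the action of $G$ on the set $[G:U]$ of right cosets of $U$ is \emph{innately transitive}, meaning that the induced permutation group has a transitive minimal normal subgroup. Anzanello and Spiga \cite{AS26} have since shown that the conjecture is equivalent to one about cliques in derangement graphs.

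Following \cite{GMP}, we call $U$ an \emph{$A$-prime-power-covering subgroup} of $G$ if it contains an $A$-conjugate of every element of $G$ of prime power order. (In \cite{GMP} this is written $P_A(U)=P_A(G)$.) Giudici, Morgan and Praeger conjectured that this weaker condition already bounds $|G:U|$ in terms of $|A:G|$. Their main result \cite[Theorems 1.5 and 2.5]{GMP} is the following, and our purpose is to give a short proof of it.

\begin{theorem}[Giudici, Morgan and Praeger]\label{t:main}
There is an increasing integer function $f$ with the following property. Let $A$ be a finite group, let $G$ be a normal subgroup of index $n$, and let $U$ be a proper $A$-prime-power-covering subgroup of $G$. If $U$ is maximal in $G$, or more generally if the action of $G$ on $[G:U]$ is innately transitive, then $|G:U|<f(n)$.
\end{theorem}

For a finite group $X$ and a prime $p$, let $k_p(X)$ be the number of conjugacy classes of $p$-elements of $X$, the identity included, and put $m_0(X)=\max_p k_p(X)$. Our proof rests on the inequality
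\[
k_p(M)\leqslant n\cdot k_p(U\cap M),
\]
for a minimal normal subgroup $M$ of $A$ with $G=UM$. Both $M$ and $U\cap M$ are direct powers of one simple group $T$, so the inequality controls $k_p(T)$ and the difference in the numbers of factors at the same time. With one more lemma we obtain a precise form of Theorem~\ref{t:main}. Its first assertion is \cite[Remark 2.6]{GMP}.

\begin{theorem}\label{t:precise}
Under the hypotheses of Theorem~$\ref{t:main}$, the subgroup $U$ is maximal in $G$. Moreover, there are a finite simple group $T$, possibly abelian, and an integer $r\geqslant1$ such that
\[
|G:U|=|T|^r\qquad\text{and}\qquad m_0(T)^r\leqslant n.
\]
\end{theorem}

The proof in \cite{GMP} separates three types of innately transitive group, determines how minimal normal subgroups of $G$ act on the $n$ orbits of $G$ on $[A:U]$, and finishes with a graph colouring argument. It also uses the main theorem of \cite{GMP25}, which bounds the order of a nonabelian simple group $T$ by $h(m(T))$. Here $h$ is an increasing function and $m(T)$ is defined like $m_0(T)$, but with $\Aut(T)$-classes. That theorem, later strengthened in \cite{AS25}, is proved by a detailed study of the groups of Lie type. Our count involves ordinary conjugacy classes, so we need only a bound in terms of $m_0(T)$, which is much easier and is proved in Lemma~\ref{l:order}.

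Apart from textbook material, we use two results without proof: the Classification of the Finite Simple Groups, and the Guralnick--Saxl Theorem (Theorem~\ref{t:GS}). Both are also used in \cite{GMP}. Input of this kind is to be expected, since the case $n=1$ of Theorem~\ref{t:precise} is the theorem of Fein, Kantor and Schacher.

The closest earlier argument is that of Fusari, Harper and Spiga \cite[Lemma 2.1 and Proposition 3.1]{FHS} for $A$-covering subgroups. From it we take the idea of working in a minimal $A$-invariant subgroup supplemented by $U$, and the test elements used in Lemmas~\ref{l:H} and~\ref{l:regular}. For abelian $M$, our count is the one in \cite[Proposition 3.1]{FHS} and \cite[Lemma 5.5]{GMP}. The new point is that counting classes in place of elements makes it work for nonabelian $M$ too.

\begin{remark}
Since $m_0(T)\geqslant2$, Theorem~\ref{t:precise} gives $r\leqslant\log_2n$. If one is willing to quote \cite{GMP25}, then $m(T)\leqslant m_0(T)\leqslant n$ yields $|G:U|\leqslant\max\{n,\,h(n)^{\log_2n}\}$. The bound obtained in \cite{GMP} is $h(n+1)^n$.
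\end{remark}

\section{Preliminaries}\label{s:prelim}

\subsection{Simple groups}

The following result of Guralnick \cite[Theorem 2.1]{G90} extends a theorem of Saxl \cite[Proposition 2]{Saxl}.

\begin{theorem}[Guralnick--Saxl Theorem]\label{t:GS}
If a subgroup $R$ of a finite nonabelian simple group $T$ meets every $\Aut(T)$-class of elements of $T$ of prime power order, then $R=T$.
\end{theorem}

The next lemma is a weak form of \cite[Theorem 1.1]{GMP25}. Eigenvalues are used for a related purpose in \cite[Lemma 2.2]{AS25}.

\begin{lemma}\label{l:order}
There is an increasing integer function $b$ such that $|T|\leqslant b(m_0(T))$ for every finite simple group $T$.
\end{lemma}

\begin{proof}
Put $m=m_0(T)$. It is enough to bound $|T|$ in terms of $m$. If $T$ is abelian then $|T|=m$, so assume that $T$ is nonabelian.

We first show that $T\leqslant\GL_d(F)$, with $F$ algebraically closed of some prime characteristic $\ell$ and with $d$ bounded in terms of $m$. An element of order $3^m$ would have powers in $m+1$ different classes of $3$-elements. So $T$ has no such element, and hence $\Alt(3^m)$ is not a section of $T$. We apply the Classification. If $T$ is alternating, sporadic or the Tits group, then $|T|$ is bounded and the regular representation will do. Otherwise $T$ is of Lie type, with a $(B,N)$-pair of rank $e$, say. Its Weyl group is a section of $T$, and contains $\Sym(e)$ if $e>8$. Thus $e$ is bounded, and so is the dimension of the Lie algebra on which $T$ acts faithfully by construction (see \cite[Chapters 4, 8 and 13]{Carter}).

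Now let $P$ be a Sylow $p$-subgroup of $T$ with $p\neq\ell$. Every representation of $P$ over $F$ is monomial (see \cite[Sections 8.5 and 15.5]{Serre}). So, in a suitable basis, the diagonal matrices in $P$ form a subgroup of index at most $d!$. The $p$-elements of $T$ lie in at most $m$ classes, and therefore have at most $dm$ eigenvalues between them. Hence
\[
|P|\leqslant c:=d!\,(dm)^d.
\]
It follows that the index of a Sylow $\ell$-subgroup of $T$ divides $c!$. This subgroup is proper and $T$ is simple, so $T$ acts faithfully on its cosets and $|T|\leqslant(c!)!$.
\end{proof}

\subsection{Subdirect subgroups}

We need only the following easy part of Scott's description \cite{Scott} of subdirect products.

\begin{lemma}\label{l:subdirect}
Let $T_1,\dots,T_k$ be copies of a simple group $T$. If $H\leqslant T_1\times\dots\times T_k$ projects onto each $T_i$, then $H\cong T^s$ for some $s\leqslant k$.
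\end{lemma}

\begin{proof}
The case $k=1$ is clear. For $k>1$, the projection $H_0$ of $H$ to $T_1\times\dots\times T_{k-1}$ is a direct power of $T$ by induction. The kernel $H\cap T_k$ is normal in $T_k$, because $H$ projects onto $T_k$. So either $H\cap T_k=1$ and $H\cong H_0$, or $T_k\leqslant H$ and $H=H_0\times T_k$.
\end{proof}

\section{Examples}\label{s:examples}

These two examples are not used in the proofs. They show that the inequality in Theorem~\ref{t:precise} is nearly sharp, and that Lemma~\ref{l:order} cannot be avoided.

\begin{enumerate}
\item \emph{Affine groups.} Let $q=p^r$ with $p$ prime, and take
\[
A=\F_{q^2}\rtimes\F_{q^2}^\times,\qquad G=\F_{q^2}\rtimes\F_q^\times,\qquad U=\F_q\rtimes\F_q^\times.
\]
Each element of $G$ is a translation or is conjugate into $\F_q^\times$, and all nontrivial translations are conjugate in $A$. So $U$ is an $A$-covering subgroup. It is maximal, as $G$ induces the $2$-transitive group $\AGL_1(q)$ on $[G:U]$. Here $T=C_p$ and $m_0(T)^r=q=n-1$.

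\item \emph{Powers of a nonabelian simple group} \cite[Section 4]{GMP}. Let $T$ be nonabelian simple and $k=m_0(T)+1$. Take $G=T^k$ and $A=T\wr\Sym(k)$, and let $U$ be the maximal subgroup of $G$ defined by equating the last two coordinates. Any $p$-element of $G$ has two coordinates that are conjugate in $T$, so it has an $A$-conjugate in $U$. As $|G:U|=|T|$ and $n=k!$, Theorem~\ref{t:main} implies that $|T|$ is bounded in terms of $m_0(T)$.
\end{enumerate}

\section{Bound for innately transitive actions}\label{s:main}

We begin with a maximal $A$-prime-power-covering subgroup $U$. Factoring out $\Core_A(U)=\bigcap_{a\in A}U^a$ changes neither $|A:G|$ nor the permutation group induced by $G$ on $[G:U]$. It also preserves the covering property, since every $p$-element of a quotient of $G$ is the image of a $p$-element of $G$. So for maximal subgroups there is no loss in assuming the following.

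\begin{hypothesis}\label{hyp}
The finite group $A$ has a normal subgroup $G$ of index $n$, and $U$ is a maximal subgroup of $G$ which is $A$-prime-power-covering and satisfies $\Core_A(U)=1$. We fix a minimal normal subgroup $M$ of $A$ contained in $G$, and write
\[
M=T_1\times\dots\times T_k=T^k\quad\text{with $T$ simple},\qquad H=U\cap M.
\]
\end{hypothesis}

As $M\not\leqslant U$, we have $G=UM$ and $|G:U|=|M:H|$. As $M\trianglelefteq A$, every element of $M$ of prime power order has an $A$-conjugate in $H$.

\subsection{Primitive actions}

\begin{lemma}\label{l:H}
Assume Hypothesis~$\ref{hyp}$. Then $H\cong T^s$ for some $s$ with $0\leqslant s<k$. If $T$ is nonabelian, then $H$ projects onto each $T_i$.
\end{lemma}

\begin{proof}
This is clear if $T$ is abelian. Otherwise $A$ acts on $M$ through $\Aut(T)\wr\Sym(k)$. For $x\in T$ of prime power order, some $A$-conjugate of $(x,\dots,x)$ lies in $H$, and every coordinate of that conjugate is in the $\Aut(T)$-class of $x$. By Theorem~\ref{t:GS}, $H$ projects onto each $T_i$. Now apply Lemma~\ref{l:subdirect}, noting that $H\neq M$.
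\end{proof}

\begin{proposition}\label{p:count}
Assume Hypothesis~$\ref{hyp}$, and put $r=k-s$ with $s$ as in Lemma~$\ref{l:H}$. Then $|G:U|=|T|^r$ and $m_0(T)^r\leqslant n$.
\end{proposition}

\begin{proof}
We have $|G:U|=|M:H|=|T|^r$. Let $a_1,\dots,a_n$ be a transversal for $G$ in $A$. Then
\[
A=\bigcup_{i=1}^n UMa_i=\bigcup_{i=1}^n Ua_iM.
\]
Since $U$ normalises $H$, every $A$-conjugate of $H$ is an $M$-conjugate of one of $H^{a_1},\dots,H^{a_n}$. Hence, for each prime $p$, every $M$-class of $p$-elements of $M$ meets one of these $n$ subgroups. Each of them meets at most $k_p(H)$ such classes, so
\[
k_p(T)^k=k_p(M)\leqslant n\cdot k_p(H)=n\cdot k_p(T)^s.
\]
Thus $k_p(T)^r\leqslant n$ for all $p$.
\end{proof}

\subsection{Innately transitive actions}

\begin{proof}[Proof of Theorem~$\ref{t:main}$]
Choose a maximal subgroup $V$ of $G$ containing $U$. It is also $A$-prime-power-covering, so Proposition~\ref{p:count} gives $|G:V|=|T|^r$ with $T$ simple and $m_0(T)^r\leqslant n$. Since $m_0(T)\geqslant2$ and $r\geqslant1$, both $m_0(T)$ and $r$ are at most $n$. By Lemma~\ref{l:order}, $|G:V|\leqslant b(n)^n$.

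Let $K=\Core_G(U)$ and $L=\Core_G(V)$, and let $P/K$ be a minimal normal subgroup of $G/K$ that is transitive on $[G:U]$. Then $G=UP$, so $P\not\leqslant V$. Hence $K\leqslant P\cap L<P$, and minimality gives $P\cap L=K$. Therefore $P/K$ acts faithfully on $[G:V]$, and
\[
|G:U|\leqslant|P:K|\leqslant|G:V|!\leqslant\bigl(b(n)^n\bigr)!.
\]
We may take $f(n)=\bigl(b(n)^n\bigr)!+n$.
\end{proof}

\subsection{Maximality}

The proof of Theorem~\ref{t:main} is now complete. To obtain Theorem~\ref{t:precise} we show that in fact $U=V$ above. The following lemma corresponds to \cite[Theorem 5.7]{GMP}.

\begin{lemma}\label{l:regular}
Assume Hypothesis~$\ref{hyp}$, and let $\overline G$ be the primitive group induced by $G$ on $[G:U]$. Then every minimal normal subgroup $N$ of $\overline G$ is regular.
\end{lemma}

\begin{proof}
Nontrivial normal subgroups of $\overline G$ are transitive, and a group centralised by a transitive group is semiregular. So it suffices to show that $C_{\overline G}(N)\neq1$. Suppose otherwise. Then $N$ is nonabelian and lies in every nontrivial normal subgroup of $\overline G$, in particular in the image $\overline M$ of $M$. Thus $T$ is nonabelian. Grouping the $T_i$ into $G$-orbits, write $M=M_1\times\dots\times M_t$, numbered so that $\overline{M_1}\neq1$. For $j>1$ the group $\overline{M_j}$ centralises $\overline{M_1}\geqslant N$, and so is trivial. Hence $M_2\times\dots\times M_t\leqslant H$.

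Choose $x\in M$ of prime order with exactly one nontrivial coordinate in each $M_j$. Since $A$ permutes the $M_j$, every $A$-conjugate of $x$ has this form, and one of them lies in $H$. Cancelling its components in $M_2,\dots,M_t$ shows that $H\cap T_i\neq1$ for some $T_i\leqslant M_1$. By Lemma~\ref{l:H}, $H$ projects onto $T_i$, so $H\cap T_i\trianglelefteq T_i$ and therefore $T_i\leqslant H$. As $G=MU$, the $U$-conjugates of $T_i$ generate $M_1$. Thus $M_1$ is a normal subgroup of $G$ contained in $U$, contradicting $\overline{M_1}\neq1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t:precise}$]
Let $V$, $K$, $L$ and $P$ be as in the proof of Theorem~\ref{t:main}. Since $P\cap L=K$, the group $PL/L$ is a minimal normal subgroup of $G/L$. By Lemma~\ref{l:regular}, applied to $V$, it is regular on $[G:V]$. Hence $P\cap V=P\cap L=K\leqslant U$, and $G=UP$ gives $V=U(P\cap V)=U$. So $U$ is maximal, and the remaining assertions follow from Proposition~\ref{p:count}.
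\end{proof}

\end{document}
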